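\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[thm]
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\dH}{d_{\mathsf H}}

\begin{document}
\title[A short proof of spectral estimates]{A short proof of the spectral estimates for dynamically-defined operator families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Beckus and A.~Takase showed that, over a group of strict polynomial growth, the spectrum of a dynamically-defined operator family is $\frac12$-H\"older continuous in the subsystem for Lipschitz kernels and Lipschitz continuous for locally-constant kernels. We give a short proof. One identity and Minkowski's inequality reduce both estimates to the choice of a scalar weight on the group. We obtain the H\"older estimate with the original hypotheses and constants. We obtain the Lipschitz estimate with the original constants under a volume bound at small radii which the original proof uses tacitly. This bound is automatic for word metrics, and an example shows that those constants can fail without it.
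\end{abstract}
\maketitle

\section{Introduction}

\noindent
Fix a frequency $\beta\in\R$ and a phase $\theta\in\T:=\R/\Z$. The critical \emph{Almost Mathieu Operator} acts on $\ell^2(\Z)$ by
\[
(H_{\beta,\theta}\psi)(n)=\psi(n+1)+\psi(n-1)+2\cos(2\pi(n\beta+\theta))\psi(n).
\]
A small change of $\beta$ is not a small perturbation in norm. Still, the union of the spectra over all phases moves only a little, since on any window of moderate length the new operator is close to the old one at a suitable phase.

\subsubsection*{Our motivation: the 1990 and 2019 results}
In 1990 M.~Choi; G.A.~Elliott; N.~Yui \cite{CEY} showed that this union is $\frac13$-H\"older continuous in $\beta$, and J.~Avron; P.H.M.v.~Mouche; B.~Simon \cite{AMS} raised the exponent to $\frac12$. In 2019 S.~Beckus; J.~Bellissard; H.~Cornean \cite{BBC} obtained Lipschitz continuity for subshifts over $\Z^d$ with locally-constant potentials.

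\subsubsection*{Our motivation: the 2021 result}
S.~Beckus and A.~Takase \cite{BT} placed both results in the following setting. The group $G$ is second-countable, locally compact and Hausdorff, with left Haar measure $\lambda$ and a left-invariant proper metric $\ell$ generating its topology. Write $|g|:=\ell(g,e)$ and $B(r):=\{g:|g|<r\}$. The group acts continuously on a metric space $(Z,d)$, and $\Ss$ denotes the set of nonempty closed invariant subsets of $Z$. A measurable kernel $k:G\times Z\to\C$ is given. Its \emph{coefficients} $k_{x,h}(g):=k(h,g^{-1}x)$ are required to satisfy $\sup_{x}\int\|k_{x,h}\|_\infty\,dh<\infty$. Define, for $x\in Z$ and $\psi\in L^2(G)$,
\[
(A_x\psi)(g):=\int k(g^{-1}h,g^{-1}x)\psi(h)\,dh=\int k_{x,h}(g)\psi(gh)\,dh .
\]
Define, for $X,Y\in\Ss$,
\[
\spec(A_X):=\overline{\textstyle\bigcup_{x\in X}\spec(A_x)},\qquad
\Delta(X,Y):=\dist_{\mathsf H}(\spec(A_X),\spec(A_Y)).
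\]
Here $\dist_{\mathsf H}$ and $\dH$ are the Hausdorff distances in $\C$ and in $Z$.

\subsubsection*{Our work: a short proof and a correction}
We reprove the main theorem of \cite{BT}, Theorem~1.3 there. Statements and numbering from \cite{BT} refer to its arXiv version.

\begin{thm}\label{H}
Assume $G$ is unimodular, every $A_x$ is normal, and there are constants $c_\alpha,c_s>0$, $b\ge1$, $c_1\ge c_0>0$ with the following properties.
\begin{enumerate}[(i)]
\item Lipschitz action: $d(g^{-1}x,g^{-1}y)\le(c_\alpha|g|+1)d(x,y)$ for all $g\in G$ and $x,y\in Z$.
\item Linear decay: $\int\|k_{x,h}\|_\infty\min\{|h|,r\}\,dh\le c_s$ for all $x\in Z$ and $r\ge0$.
\item Strict polynomial growth: $c_0r^b\le\lambda(B(r))\le c_1r^b$ for all $r\ge1$.
\end{enumerate}
Define $K:=\big(\frac{(2+b)^{2+b}c_1}{2b^bc_0}\big)^{1/2}$. Fix $X,Y\in\Ss$. Then
\begin{enumerate}[(a)]
\item If $c_k\in L^1_+(G)$ and $|k(h,x)-k(h,y)|\le c_k(h)d(x,y)$ for a.e.\ $h$ and all $x,y$, then
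\[
\dH(X,Y)\le\min\{\delta,1\}\ \Longrightarrow\ \Delta(X,Y)\le C\,\dH(X,Y)^{1/2},
\]
where $\delta:=c_sK/(\|c_k\|_1c_\alpha)$ and $C:=2(\|c_k\|_1c_\alpha c_sK)^{1/2}+\|c_k\|_1$.
\item If $c_k\in L^\infty_+(G)$ and $d(x,y)<1/c_k(h)$ implies $k(h,x)=k(h,y)$ for a.e.\ $h$ and all $x,y$, then
\begin{equation}\label{lip}
\dH(X,Y)\le\delta\ \Longrightarrow\ \Delta(X,Y)\le C\,\dH(X,Y),
\end{equation}
where $\delta:=1/((\|c_k\|_\infty+1)(c_\alpha+1))$ and $C:=c_sK/\delta$, provided that either $\dH(X,Y)\le\frac{b}{2+b}\delta$ or
\begin{equation}\tag{$*$}\label{star}
\lambda(B(s))\ge c_0s^b\quad\text{for all }s\in[\tfrac13,1].
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}\leavevmode
\begin{enumerate}[(a)]
\item Part (a) is exactly the assertion of \cite{BT}. Part (b) has the same $\delta$ and $C$, but its final proviso is not stated in \cite{BT}. The proof there does need it: \cite[Lemma~4.5]{BT}, on which both parts rest, applies the lower bound in (iii) at the radius $\frac{b}{2+b}r$, and this can be as small as $\frac13$.
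\item Condition \eqref{star} is automatic when $\ell$ is integer-valued, since then $B(s)=B(1)$ for $0<s\le1$. This covers word metrics and every application in \cite[Section~2]{BT}.
\item In general, \eqref{star} holds once $c_0$ is replaced by $\min\{c_0,\lambda(B(\frac13))\}$. This enlarges $C$ and leaves $\delta$ unchanged. So part (b) always gives Lipschitz continuity on the whole range $\dH(X,Y)\le\delta$.
\end{enumerate}
\end{rmk}

\noindent
No proof can remove the proviso and keep both constants.

\begin{prop}\label{counter}
For each $N>0$ there is an example which satisfies all hypotheses of Theorem~\ref{H}(b) except the proviso, with $b=1$ and $c_1/c_0=6$, and for which
\[
\dH(X,Y)=\delta,\qquad \Delta(X,Y)>NC\,\dH(X,Y).
\]
\end{prop}

\subsubsection*{Our work: what is simplified}
The proof in \cite{BT} first derives support-dependent norm bounds (Proposition~5.1) and mean-square commutator bounds (Lemma~4.2) by weighted Cauchy--Schwarz arguments. It then takes a compactly-supported Weyl vector, uses the Peter--Paul inequality and a pigeonhole argument to select a good center for a cutoff, and compares $A_x$ with some $A_y$ at that center (Lemma~4.3).

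We compare first, at every center at once. The operator $A_y$ enters only through a lower bound which is uniform in $y$, so it drops out. Every remaining term is the norm of a vector multiplied by a translated weight, and its mean square is known exactly. All of the steps above are thereby replaced by Lemma~\ref{key}, whose proof is one identity and two uses of Minkowski's inequality. Since no supports are tracked, the weight need not have compact support. An exponential weight then gives part (a) without \eqref{star}.

\subsubsection*{Our work: final remarks}
The closest earlier work is \cite{BT}. From it we keep the translates of an almost invariant function, the choice of $y$ according to the center, the passage to adjoints, and the tent function of Lemma~\ref{weights}(b) together with its inner radius. Averaged tent functions go back to \cite{AMS}. The Lipschitz estimate of \cite{BT} is restated with the same constants in \cite[Section~8.3]{B}.

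Averaging over centers is also the standard way to localize lower norms; see \cite{SW,CCL,HMT} and, from 2026, \cite{CLS,W,BLW}. We claim no novelty for the averaging itself or for the use of Minkowski's inequality in it. Exponential weights are classical \cite{CT}. The example behind Proposition~\ref{counter} combines the bilinear forms graph \cite{D} with the known principle that expanders obstruct norm localization \cite{CTWY}.

\textsc{Section~\ref{sec:ea}} works out two applications, \textsc{section~\ref{sec:p}} collects three standard facts, \textsc{section~\ref{sec:po}} proves Theorem~\ref{H}, and \textsc{section~\ref{sec:c}} proves Proposition~\ref{counter}. The proof of the theorem uses only sections \ref{sec:p} and \ref{sec:po}.

\section{Example Applications}\label{sec:ea}

\subsection{Quasiperiodic Schr\"odinger Operators}
Let $\Z$ act on $\R\times\T$, with the maximum metric, by $(-n)(\beta,\theta)=(\beta,\theta+n\beta)$. Let $v:\T\to\R$ be $c$-Lipschitz with $c>0$. Put $k(\pm1,\cdot)=1$, $k(0,(\beta,\theta))=v(\theta)$, and $k=0$ otherwise. We may take $c_\alpha=b=c_0=1$, $c_1=3$, $c_s=2$ and $\|c_k\|_1=c$, so $K=9/\sqrt2$. Theorem~\ref{H}(a) recovers the 1990 result: if $|\beta-\beta'|\le\min\{9\sqrt2/c,1\}$, then
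\[
\Delta(\{\beta\}\times\T,\{\beta'\}\times\T)\le\big(6(\sqrt2\,c)^{1/2}+c\big)|\beta-\beta'|^{1/2}.
\]

\subsection{Subshift Schr\"odinger Operators}
Let $G$ carry the word metric of a finite symmetric generating set $S\not\ni e$, and assume (iii). Examples are $\Z^d$ and the discrete Heisenberg group. Let $G$ act by shifts on $\{0,1\}^G$, where $d(x,y):=\max\{(1+|g|)^{-1}:x(g)\ne y(g)\}$ for $x\neq y$. Let $v:\{0,1\}\to\R$ and
\[
(A_x\psi)(g)=\textstyle\sum_{h\in S}\psi(gh)+v(x(g))\psi(g).
\]
We may take $c_\alpha=1$, $c_k\equiv1$ and $c_s=\#S$, and \eqref{star} holds. Theorem~\ref{H}(b) gives $\Delta(X,Y)\le4K\,\#S\cdot\dH(X,Y)$ whenever $\dH(X,Y)\le\frac14$.

\section{Preliminaries}\label{sec:p}

\noindent
In this section and the next we assume the hypotheses of Theorem~\ref{H} which precede part (a). The norm of $L^2(G)$ is written $\|\cdot\|$.

\subsection{Translations}
Define $f_j(g):=f(j^{-1}g)$ and $f^h(g):=(R_hf)(g):=f(gh)$. The two operations commute. By unimodularity, $R_h$ is unitary and $j\mapsto j^{-1}g$ preserves $\lambda$. So Tonelli's theorem gives
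\begin{equation}\label{avg}
\Big(\int\|f_j\psi\|^2\,dj\Big)^{1/2}=\|f\|\,\|\psi\|\qquad(f,\psi\in L^2(G)).
\end{equation}
Also, $\big||gh|-|g|\big|\le\ell(gh,g)=|h|$.

\subsection{Dynamically-defined Operators}
We use Minkowski's inequality in the form $\|\int F_h\,dh\|\le\int\|F_h\|\,dh$. Applied to $A_x\psi=\int k_{x,h}R_h\psi\,dh$, it shows that $A_x$ is bounded. Also,
\begin{equation}\label{adj}
A_x^*\psi=\int R_h^{-1}\big(\overline{k_{x,h}}\,\psi\big)\,dh,\qquad\int\|k_{x,h}\|_\infty|h|\,dh\le c_s,
\end{equation}
by Fubini's theorem and by letting $r\to\infty$ in (ii), respectively.

\subsection{Hausdorff Distance}
Define, for $X\in\Ss$ and $E\in\C$,
\[
\nu_X(E):=\inf\{\|(A_x-E)^*\varphi\|:x\in X,\ \|\varphi\|=1\}.
\]
The spectral theorem for normal operators gives $\nu_X(E)=\dist(E,\spec(A_X))$. Hence
\begin{equation}\label{haus}
\Delta(X,Y)\le\sup_{E\in\C}|\nu_X(E)-\nu_Y(E)|.
\end{equation}
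This is our only use of normality.

\section{Proof of Main Results}\label{sec:po}

\noindent
Say $\chi:G\to[0,\infty)$ is a \emph{weight} if it is bounded and continuous and $0<\|\chi\|<\infty$.

\begin{lem}\label{key}
Fix $X,Y\in\Ss$ and $\eta>\dH(X,Y)$. Let $\chi$ be a weight, $\Lambda\ge0$, $w\in L^1_+(G)$ and $\xi\in L^2_+(G)$. Assume the following.
\begin{enumerate}[(1)]
\item $\|\chi^h-\chi\|\le\Lambda|h|\,\|\chi\|$ for every $h\in G$.
\item If $d(x,y)<\eta$, then $|k_{y,h}-k_{x,h}|\,\chi\le w(h)\,\xi$ a.e.\ on $G$, for a.e.\ $h$.
\end{enumerate}
Then
\[
\Delta(X,Y)\le\|w\|_1\frac{\|\xi\|}{\|\chi\|}+c_s\Lambda .
\]
\end{lem}

\begin{proof}
Fix $E\in\C$, $x\in X$ and a unit vector $\varphi$. Let $j\in G$. Since $X$ and $Y$ are invariant, there exists $y\in Y$ with $d(j^{-1}x,j^{-1}y)<\eta$. Observe $k_{x,h}=(k_{j^{-1}x,h})_j$, and likewise for $y$. So (2) gives $|k_{y,h}-k_{x,h}|\,\chi_j\le w(h)\,\xi_j$. By \eqref{adj} and $\chi_jR_h^{-1}\psi=R_h^{-1}(\chi_j^h\psi)$,
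\[
(A_y-E)^*(\chi_j\varphi)=\chi_j(A_x-E)^*\varphi+\int R_h^{-1}\Big(\overline{(k_{y,h}-k_{x,h})}\,\chi_j\varphi+\overline{k_{x,h}}\,(\chi-\chi^h)_j\varphi\Big)\,dh .
\]
The left side has norm at least $\nu_Y(E)\|\chi_j\varphi\|$. By Minkowski's inequality,
\[
\nu_Y(E)\|\chi_j\varphi\|\le\|\chi_j(A_x-E)^*\varphi\|+\|w\|_1\|\xi_j\varphi\|+\int\|k_{x,h}\|_\infty\|(\chi-\chi^h)_j\varphi\|\,dh .
\]
This holds for every $j$ and no longer involves $y$, so no measurable choice of $y$ is needed. Take the norm of both sides in $L^2(dj)$. By Minkowski's inequality and \eqref{avg},
\[
\nu_Y(E)\|\chi\|\le\|\chi\|\,\|(A_x-E)^*\varphi\|+\|w\|_1\|\xi\|+\int\|k_{x,h}\|_\infty\|\chi-\chi^h\|\,dh .
\]
The last term is at most $c_s\Lambda\|\chi\|$ by (1) and \eqref{adj}. Take the infimum over $x$ and $\varphi$, exchange $X$ and $Y$, and apply \eqref{haus}.
\end{proof}

\noindent
It remains to choose the weight. Write $p_+:=\max\{p,0\}$.

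\begin{lem}\label{weights}
Let $r\ge1$.
\begin{enumerate}[(a)]
\item There exists a weight $\chi$ such that $\|\chi^h-\chi\|\le\frac{5K}{8r}|h|\,\|\chi\|$ for every $h$ and $\big\||\cdot|\chi\big\|\le\frac{11r}{8}\|\chi\|$.
\item Define $s:=\frac{b}{2+b}r$. If $\lambda(B(s))\ge c_0s^b$, then the weight $\chi:=(r-|\cdot|)_+$ satisfies $\|\chi^h-\chi\|\le\frac Kr|h|\,\|\chi\|$ for every $h$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Define
\[
u:=(|\cdot|/r-1)_+,\qquad a:=((b+1)c_1/c_0)^{1/2},\qquad t:=a+\tfrac b2,\qquad\chi:=\exp(-tu).
\]
The layer-cake formula and (iii) give
\[
\int\exp(-bu)\,d\lambda\le c_1r^b\int_0^\infty b\exp(-b\sigma)(1+\sigma)^b\,d\sigma\le(b+1)c_1r^b=a^2c_0r^b ;
\]
for the second inequality, integrate by parts and use $(1+\sigma)^{b-1}\le\exp((b-1)\sigma)$. In particular, $\chi$ is a weight. Observe $au\exp(-au)\le\exp(-1)<\frac38$ and $\chi=1$ on $B(r)$. So
\[
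\|u\chi\|\le\tfrac{3}{8a}\|\exp(-\tfrac b2u)\|\le\tfrac38(c_0r^b)^{1/2}\le\tfrac38\|\chi\| .
\]
Since $|\cdot|\le r(1+u)$, the second claim follows.

Convexity gives $|\exp p-\exp q|\le\frac12|p-q|(\exp p+\exp q)$ for real $p,q$. Hence $|\chi^h-\chi|\le\frac{t|h|}{2r}(\chi^h+\chi)$, and so $\|\chi^h-\chi\|\le\frac tr|h|\,\|\chi\|$. Finally, $(b+1)^{1/2}\le\frac14(b+5)$ and $(1+\frac2b)^b\ge3$ give, respectively,
\[
t\le\tfrac34(b+2)(c_1/c_0)^{1/2},\qquad K\ge\tfrac65(b+2)(c_1/c_0)^{1/2}.
\]
So $t\le\frac58K$, and the first claim follows.

(b) The function $|\chi^h-\chi|$ is at most $|h|$ and vanishes outside $B(r)\cup B(r)h^{-1}$. Also, $\chi\ge r-s$ on $B(s)$. So
\[
\frac{\|\chi^h-\chi\|^2}{\|\chi\|^2}\le\frac{2c_1r^b|h|^2}{(r-s)^2c_0s^b}=\frac{K^2|h|^2}{r^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{H}]
Define $D:=\dH(X,Y)$. We may assume $D>0$, since otherwise $X=Y$.

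(a) Define $L:=\|c_k\|_1$. We may assume $L>0$, since otherwise all $A_x$ coincide. Take $\chi$ from Lemma~\ref{weights}(a) with $r:=(\delta/D)^{1/2}\ge1$. By (i), hypothesis (2) of Lemma~\ref{key} holds for each $\eta>D$ with $w=c_k$ and $\xi=\eta(c_\alpha|\cdot|+1)\chi$. Letting $\eta\downarrow D$,
\[
\Delta(X,Y)\le LD+\tfrac{11}{8}Lc_\alpha Dr+\tfrac58\,c_sK/r=LD+2(Lc_\alpha c_sKD)^{1/2}.
\]
This is at most $CD^{1/2}$ since $D\le1$.

(b) Define $M:=\|c_k\|_\infty$ and define $r$ by $(c_\alpha r+1)D=1/(M+1)$. Since $D\le\delta$, we have $r\ge\delta/D\ge1$. Thus $s=\frac b{2+b}r$ is at least $\frac13$, and it is at least $1$ if $D\le\frac b{2+b}\delta$. Under either form of the proviso, Lemma~\ref{weights}(b) applies to $\chi=(r-|\cdot|)_+$. Choose $\eta>D$ with $M(c_\alpha r+1)\eta<1$. By (i), if $d(x,y)<\eta$, then $k_{x,h}=k_{y,h}$ on $B(r)$ for a.e.\ $h$. So Lemma~\ref{key} applies with $w=\xi=0$ and gives
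\[
\Delta(X,Y)\le c_sK/r\le CD.\qedhere
\]
\end{proof}

\begin{rmk}\leavevmode
\begin{enumerate}[(a)]
\item Under \eqref{star} the tent function also proves part (a): take $\xi=\eta(c_\alpha r+1)\chi$, which replaces $\frac{11}8$ and $\frac58$ by $1$ and $1$. So Lemma~\ref{weights}(a) is needed only for the range which the argument in \cite{BT} does not cover.
\item If normality is dropped, the same proof gives both estimates with $\sup_E|\nu_X(E)-\nu_Y(E)|$ in place of $\Delta(X,Y)$.
\end{enumerate}
\end{rmk}

\section{Proof of Proposition~\ref{counter}}\label{sec:c}

\noindent
Fix $n\ge2$. Define $\varepsilon:=1/(2n-1)$, $M:=2/\varepsilon$ and $\delta:=1/(2(M+1))$.

\subsubsection*{The group}
Let $H$ be the additive group of $n\times n$ matrices over $\F_2$, and define $|h|:=2\varepsilon\rank h$. Endow $G:=H\times\Z$ with the counting measure and the invariant metric given by $|(h,m)|:=\max\{|h|,|m|\}$. Observe $|h|<1$ for singular $h$ and $|h|=1+\varepsilon$ for invertible $h$. The proportion of invertible matrices is $\prod_{i=1}^n(1-2^{-i})\in[\frac14,\frac12]$. So
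\[
\tfrac12r\,\#H\le\#B(r)\le3r\,\#H\qquad(r\ge1).
\]
Thus (iii) holds with $b=1$ and $c_1/c_0=6$, and $K=9$.

\subsubsection*{The system}
Let $Z:=H\cup\{o\}$, where $o$ is an extra point. The element $(h,m)$ fixes $o$ and translates $H$ by $h$. Define $\rho(o):=0$ and $\rho(z):=\delta(1+|z|)$ for $z\in H$. Define the metric $d(z,z'):=\rho(z)+\rho(z')$ for $z\ne z'$. Observe $\rho(g^{-1}z)\le(|g|+1)\rho(z)$, so (i) holds with $c_\alpha=1$. The subsystems $X:=Z$ and $Y:=H$ satisfy $\dH(X,Y)=d(o,0)=\delta$.

\subsubsection*{The kernel}
Let $\mu$ be the law of $pq^{\top}$, where $p,q$ are independent and uniform in $\F_2^n$. Define $k((h,m),z):=0$ for $m\ne0$, and
\[
k((h,0),z):=\begin{cases}\mu(0)-\frac12&\text{if $h=0$ and $z$ is an invertible matrix},\\ \mu(h)&\text{otherwise}.\end{cases}
\]
Every $A_z$ is self-adjoint, and (ii) holds with $c_s=2\varepsilon$. An invertible $z$ has $\rho(z)=\delta(2+\varepsilon)=1/M$, so it has distance at least $1/M$ from every other point. Hence $k$ is locally-constant with $c_k\equiv M$. So $\delta$ is the constant of Theorem~\ref{H}(b), and
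\[
C\,\dH(X,Y)=c_sK=18\varepsilon .
\]

\subsubsection*{The spectra}
The operators act trivially in the $\Z$-variable, so we work on $\ell^2(H)$. There $A_o=P$ is convolution by $\mu$. For $z\in H$ we have $A_z=P-\frac12Q$, where $Q$ is multiplication by the indicator function of a translate of the set of invertible matrices.

For $T\in H$, the character $h\mapsto(-1)^{\operatorname{tr}(T^\top h)}$ is an eigenvector of $P$ with eigenvalue
\[
\mathbb E\,(-1)^{p^\top Tq}=\mathbb P(Tq=0)=2^{-\rank T}.
\]
So $1\in\spec(A_X)$ and $1-P\ge\frac12(1-\Pi)$, where $\Pi$ is the orthogonal projection onto the constants.

Let $\psi$ be a unit vector. Define $\sigma:=\|(1-\Pi)\psi\|$ and $\tau:=\|Q\psi\|$. At least a quarter of all matrices are invertible, so $\frac12\|\Pi\psi\|\le\|Q\Pi\psi\|\le\sigma+\tau$. Hence
\[
1=\sigma^2+\|\Pi\psi\|^2\le9(\sigma^2+\tau^2),\qquad
\langle(1-A_z)\psi,\psi\rangle\ge\tfrac12(\sigma^2+\tau^2)\ge\tfrac1{18}.
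\]
Therefore $\spec(A_Y)\subseteq(-\infty,1-\frac1{18}]$ and
\[
\Delta(X,Y)\ge\frac1{18}=\frac{2n-1}{324}\,C\,\dH(X,Y).
\]
Letting $n\to\infty$ proves the proposition. In particular, \eqref{lip} fails for every $n\ge163$.\qed

\end{document}
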